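\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,times,paralist}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\fmu}{\boldsymbol{\mu}}
\newcommand{\epp}{\varepsilon}
\newcommand{\dGP}{\boldsymbol{\delta}_{\mathtt{GP}}}
\newcommand{\dGHP}{\boldsymbol{\delta}_{\mathtt{GHP}}}
\newcommand{\dHaus}{d_{\mathtt{Haus}}}
\newcommand{\dPro}{d_{\mathtt{Pro}}}
\newcommand{\supp}{\mathtt{Supp}\,}
\newcommand{\dis}{\mathtt{dis}}
\newcommand{\lgeo}{[\![}
\newcommand{\rgeo}{]\!]}
\newcommand{\mass}[1]{\langle #1\rangle}
\newcommand{\noi}{\noindent}
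\newcommand{\cq}{\hfill$\square$}
\newcommand{\cqfd}{\hfill$\blacksquare$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Mass erasure as a mixture of projections,\\
a short proof of Gromov--Prokhorov continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $h>0$ and let $\mu$ be a finite measure on a rooted, complete and separable $\bbR$-tree.
The mass erasure $\cE_h\mu$ of Duquesne and Winkel is the measure obtained by lowering the
mass of every fringe subtree by $h$, or to zero if that mass is less than $h$. We give a short
and self-contained proof of their continuity theorem for $(\cE_h)_{h\ge0}$, in both its
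Gromov--Prokhorov and its Gromov--Hausdorff--Prokhorov form.

We show that $\cE_h\mu$ is an explicit mixture of projections of $\mu$ onto subtrees, and that
it increases with $\mu$. Any coupling of two measured trees can then be pushed forward to a
coupling of their erasures. This gives more than continuity: $\cE_h$ is $6$-Lipschitz for the
Gromov--Prokhorov distance, whatever $h$, the masses and the heights of the trees.
\end{abstract}

A common way to study a continuum tree is to remove its small fringe subtrees, which leaves a
tree with finitely many leaves. When size means height, this is the length erasure, or trimming,
that Evans, Pitman and Winter \cite{EPW} studied on the Gromov--Hausdorff space of compact
$\bbR$-trees. Trimming by mass was used by Marckert and Miermont \cite{MM} for trees coded by
excursions. In cluster analysis, Rolle and Scoccola \cite{RS} proved that pruning by mass is
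stable for an interleaving distance, under a non-degeneracy condition.

Duquesne and Winkel \cite{DW} equip the tree trimmed at mass $h$ with a measure, chosen so that
the resulting operators $\cE_h$, $h\ge0$, form a semigroup. Their main theorem on this semigroup
is that it is continuous for the Gromov--Prokhorov topology; it is stated as
\cite[Thm.~1.11]{DW} and proved in a more detailed form as \cite[Thm.~4.21]{DW}. Their notion of
convergence in the sense of mass erasure is built on it, and Gl\"uckstad \cite{Glu} has since
extended the theory to infinite measures by reduction to the finite case. In \cite{DW}, the only
proof we know, $\cE_h\mu$ is constructed as a projection of $\mu$ plus a \emph{signed} measure
on the leaves, the branch points and the root. A convergent sequence of trees is embedded in a
single space, the erased measures are shown to be tight, and their limit points are identified
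by carrying fringe subtrees back and forth between the trees.

In the present paper we prove both forms of this theorem from a formula for $\cE_h\mu$ in which
all terms are \emph{positive}. Move each point towards the root until its fringe subtree has
mass at least $u$, and integrate over $u$ against $h\,u^{-2}du$: the result is $\cE_h\mu$. The
height at which a point $x$ stops is a quantile of the height of the most recent common ancestor
of $x$ and a $\mu$-distributed point. Such heights, and therefore their quantiles, change little
under a correspondence of small distortion. So two points that are coupled before erasure can be
kept coupled after it, by using the same $u$ in both trees. No subsequence has to be extracted
and no limit has to be identified. We use no result of \cite{DW}. The further topics of that
paper, namely the completion of the space of trees and the limit theorems for Galton--Watson
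forests, are not treated here.

To our knowledge the formula, the monotonicity of $\cE_h$ and the Lipschitz bound are new, but
several ingredients have precedents. The projections, and the Hausdorff modulus in
\eqref{omega}, are those of \cite[Sec.~3]{DW}, and the correspondence in Lemma \ref{key} is a
variant of the one in \cite[Prop.~4.14]{DW}. Comparing trees through the heights of common
ancestors is the principle of cophenetic metrics \cite{CMRRS,MS}. The stability of quantiles
under coupling also underlies the distance to a measure of \cite{CCM}. The interpolation in
Section \ref{secmix} is of the same kind as the diagonal formula of Aumann and Shapley \cite{AS}.

\smallskip
\noi\textbf{Structure of this article.} Section \ref{secstat} contains the definitions and the
statements. Section \ref{secfix} concerns a single tree and proves the mixture formula. In
Section \ref{secgrom} we compare the erasures of two trees and deduce the continuity theorems.

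\section{Main definitions and statements of results}\label{secstat}

We call a metric space \emph{Polish} if it is complete and separable. For such a space $E$, we
write $\cM_f(E)$ for the set of finite positive Borel measures, $\mass{\mu}=\mu(E)$ for the total
mass, and $F^{(\epp)}$ for the closed $\epp$-neighbourhood of $F\subseteq E$. The Hausdorff
distance is denoted by $\dHaus$. The Prokhorov distance $\dPro(\mu,\mu')$, which metrizes weak
convergence, is the infimum of the $\epp>0$ such that
$\mu(F)\le\mu'(F^{(\epp)})+\epp$ and $\mu'(F)\le\mu(F^{(\epp)})+\epp$ for all closed $F$.

An \emph{$\bbR$-tree} is a metric space in which any two points $x,y$ are joined by a unique arc
$\lgeo x,y\rgeo$, this arc being isometric to an interval. By a \emph{measured tree} we mean
$\fmu=(T,d,\rho,\mu)$, where $(T,d)$ is a Polish $\bbR$-tree, $\rho\in T$ is its root and
$\mu\in\cM_f(T)$. We write $|x|=d(\rho,x)$ for the height of $x$, and $\sigma\preceq x$ if
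$\sigma\in\lgeo\rho,x\rgeo$. The \emph{fringe subtree} above $\sigma$ is
$\theta_\sigma T=\{x\in T:\sigma\preceq x\}$. The following definitions are those of \cite{DW}.

\begin{definition}\label{defera}
Let $(T,d,\rho,\mu)$ be a measured tree and let $h>0$.
\begin{compactenum}
\item[$(a)$] The \emph{$h$-mass-erased tree} is
$T_{\mu,h}=\{\rho\}\cup\{\sigma\in T:\mu(\theta_\sigma T)\ge h\}$. The closure of
$\bigcup_{u>h}T_{\mu,u}$ is denoted by $T_{\mu,h+}$.
\item[$(b)$] The \emph{projection} $f_{\mu,h}(x)$ of $x\in T$ is the highest point of
$\lgeo\rho,x\rgeo\cap T_{\mu,h}$.
\item[$(c)$] The \emph{$h$-erasure of $\mu$} is the unique $\cE_h\mu\in\cM_f(T)$ such that
\begin{equation}\label{defE}
\cE_h\mu(\theta_\sigma T)=\big(\mu(\theta_\sigma T)-h\big)_+,\qquad\sigma\in T.
\end{equation}
\item[$(d)$] We set $\cE_h\fmu=(T_{\mu,h+},d,\rho,\cE_h\mu)$, and also $\cE_0\mu=\mu$ and
$\cE_0\fmu=\fmu$. \cq
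\end{compactenum}
\end{definition}
\noi
Section \ref{secfix} shows that these objects exist and that $T_{\mu,h}$ is compact.

Given two pointed and finitely measured Polish spaces, embed both isometrically in a Polish
space $(E,\delta)$. Their \emph{Gromov--Prokhorov distance} $\dGP$ is the infimum of
$\max(\delta(\rho,\rho'),\dPro(\mu,\mu'))$ over all such embeddings. For compact spaces, the
\emph{Gromov--Hausdorff--Prokhorov distance} $\dGHP$ is obtained by including in this maximum
the Hausdorff distance between the two spaces. Both satisfy the triangle inequality (see
\cite{GPW,ADH}), and $\dGP\le\dGHP$. A measured tree is \emph{minimal} if the ancestors of
$\{\rho\}\cup\supp\mu$ are dense in it. Let $\bbT$ be the space of minimal measured trees,
equipped with $\dGP$, and let $\bbT^1_c$ be the space of compact measured trees, equipped with
$\dGHP$. In both spaces, trees are taken up to isometries preserving the root and the measure.
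Here is the theorem that we set out to prove.

\begin{theorem}[{Duquesne and Winkel \cite[Thm.~1.11]{DW}}]\label{main}\leavevmode
\begin{compactenum}
\item[$(i)$] The map $(h,\fmu)\mapsto\cE_h\fmu$ is continuous from $\bbR_+\times\bbT$ to $\bbT$.
\item[$(ii)$] As a map from $\bbR_+\times\bbT^1_c$ to $\bbT^1_c$, it is continuous at every
$(h,\fmu)$ such that $h>0$ and $T_{\mu,h+}=T_{\mu,h}$.
\end{compactenum}
\end{theorem}

Its detailed form involves, for $h>0$, the two compact measured trees
\[
\bA_h\fmu=(T_{\mu,h},d,\rho,\cE_h\mu)\qquad\text{and}\qquad
\bB_h\fmu=(T_{\mu,h},d,\rho,\mu\circ f_{\mu,h}^{-1}).
\]
It also involves the image $\lambda_{\fmu}$ of $\mu$ under $x\mapsto|x|$ and, for a sequence
$\mathbf h=(h^*_p)_{p\in\bbN}$ decreasing to $0$, the image $\Lambda_{\mathbf h,\fmu}$ of $\mu$
under $x\mapsto\big(|x|,(|f_{\mu,h_p^*}(x)|)_{p\in\bbN}\big)$. The latter is a measure on
$\bbR_+\times\ell^\uparrow$, where $\ell^\uparrow$ is the set of non-decreasing $\bbR_+$-valued
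sequences with the product topology.

\begin{theorem}[{cf.~\cite[Thm.~4.21]{DW}}]\label{detailed}
Let $\fmu=(T,d,\rho,\mu)$ and $\fmu_n$, $n\in\bbN$, be measured trees such that
$\dGP(\fmu_n,\fmu)\to0$, and let $h>0$. Then the following limits hold as $n\to\infty$.
\begin{compactenum}
\item[$(i)$] $\sup_{u\ge0}\dGP(\cE_u\fmu_n,\cE_u\fmu)\to0$.
\item[$(ii)$] If $h_n\to h$ and $u\mapsto T_{\mu,u}$ is $\dHaus$-continuous at $h$, then
$\bA_{h_n}\fmu_n\to\bA_h\fmu$ and $\bB_{h_n}\fmu_n\to\bB_h\fmu$ for $\dGHP$.
\item[$(iii)$] If $\supp\mu=T$, then $\dGHP(\bA_u\fmu_n,\bA_u\fmu)$ and
$\dGHP(\bB_u\fmu_n,\bB_u\fmu)$ tend to $0$ uniformly in $u\in[h,\infty)$.
\item[$(iv)$] If $u\mapsto T_{\mu,u}$ is $\dHaus$-continuous at every $h_p^*$, then
$\Lambda_{\mathbf h,\fmu_n}\to\Lambda_{\mathbf h,\fmu}$ weakly.
\item[$(v)$] $\lambda_{\fmu_n}\to\lambda_{\fmu}$ weakly.
\end{compactenum}
\end{theorem}
\noi
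The hypothesis covers convergence in $\bbT$ and in $\bbT^1_c$, the two cases considered in
\cite{DW}. Part $(i)$ is stronger than in \cite{DW}, where the supremum is over $u\ge h$ only.
We derive both theorems in Section \ref{seccont} from the next two results.

\begin{theorem}\label{mixture}
Let $(T,d,\rho,\mu)$ be a measured tree and let $h>0$. For $m\ge0$, set
$w_{h,m}(du)=\un_{\{h<u\le m\}}\,h\,u^{-2}du$.
\begin{compactenum}
\item[$(i)$] $\cE_h\mu$ is the image of $\mu\otimes w_{h,\mass{\mu}}$ under
$(x,u)\mapsto f_{\mu,u}(x)$.
\item[$(ii)$] If $\nu\in\cM_f(T)$ and $\nu\le\mu$, then $\cE_h\nu\le\cE_h\mu$.
\end{compactenum}
\end{theorem}
\noi
This is proved in Section \ref{secmix}. For $0<\epp<h$, we set
\begin{equation}\label{omega}
\omega_\mu(h,\epp)=\dHaus(T_{\mu,h-\epp},T_{\mu,h+\epp}).
\end{equation}

\begin{theorem}\label{lipschitz}
Let $\fmu$ and $\fmu'$ be measured trees.
\begin{compactenum}
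\item[$(i)$] For all $h\ge0$, $\dGP(\cE_h\fmu,\cE_h\fmu')\le6\,\dGP(\fmu,\fmu')$.
\item[$(ii)$] If $\dGP(\fmu,\fmu')<\epp<h$, then $\dGHP(\bA_h\fmu,\bA_h\fmu')$ and
$\dGHP(\bB_h\fmu,\bB_h\fmu')$ are both at most $6\epp+2\omega_\mu(h,\epp)$.
\end{compactenum}
\end{theorem}
\noi
This is proved in Section \ref{seclip}.

\section{Mass erasure on a fixed $\bbR$-tree}\label{secfix}

Throughout this section, $(T,d,\rho,\mu)$ is a measured tree.

\subsection{Fringe subtrees and projections}

Let $x\wedge y$ be the most recent common ancestor of $x$ and $y$, and let $x(r)$ be the ancestor
of $x$ at height $r\in[0,|x|]$. We use two elementary identities: for $a\preceq x$ and
$b\preceq y$,
\begin{equation}\label{tree}
d(x,y)=|x|+|y|-2|x\wedge y|\qquad\text{and}\qquad
|a\wedge b|=\min\big(|a|,|b|,|x\wedge y|\big).
\end{equation}
They show that $y\mapsto|x\wedge y|$ is $1$-Lipschitz and that $(x,t)\mapsto x(t|x|)$ is
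continuous on $T\times[0,1]$. Moreover,
\begin{equation}\label{fringe}
\theta_{x(r)}T=\{y\in T:|x\wedge y|\ge r\},\qquad 0\le r\le|x|.
\end{equation}
Hence $\theta_{x(r)}T$ is closed and contains the open ball of centre $x$ and radius $|x|-r$.

\begin{lemma}\label{pisystem}
The fringe subtrees and the empty set form a $\pi$-system that contains $T$ and generates the
Borel sigma-field.
\end{lemma}
\noi\textbf{Proof.} Two fringe subtrees are nested or disjoint, and $\theta_\rho T=T$. By
\eqref{fringe}, each function $y\mapsto|x\wedge y|$ is measurable for the sigma-field that they
generate. So is $y\mapsto|y|=\sup_n|x_n\wedge y|$, where $(x_n)$ is a dense sequence, and so is
$d(x,\cdot)$ by \eqref{tree}. Since $T$ is separable, balls generate the Borel sigma-field. \cqfd

In particular, at most one measure satisfies \eqref{defE}. For $u>0$, define the quantile
\begin{equation}\label{quantile}
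q_{\mu,u}(x)=\max\Big(\{0\}\cup\big\{r\ge0:\mu(\{y:|x\wedge y|\ge r\})\ge u\big\}\Big).
\end{equation}
The maximum exists and is at most $|x|$, because the mass in \eqref{quantile} is non-increasing
and left-continuous in $r$ and vanishes for $r>|x|$. Note that $q_{\mu,u}(x)$ is non-increasing
in $u$. By \eqref{fringe}, the ancestors of $x$ that lie in $T_{\mu,u}$ are the $x(r)$ with
$r\le q_{\mu,u}(x)$. Thus $f_{\mu,u}(x)=x(q_{\mu,u}(x))$, and
\begin{equation}\label{proj}
f_{\mu,u}(x)\in\theta_\sigma T\quad\Longleftrightarrow\quad
x\in\theta_\sigma T\ \text{ and }\ \sigma\in T_{\mu,u}.
\end{equation}
By Lemma \ref{pisystem}, $f_{\mu,u}(x)$ is therefore jointly measurable in $(x,u)$.

\begin{lemma}\label{subtrees}
Let $h>0$.
\begin{compactenum}
\item[$(i)$] $T_{\mu,h}$ is compact. For $\dHaus$, the map $u\mapsto T_{\mu,u}$ is
left-continuous at $h$ and has right limit $T_{\mu,h+}$. So it is continuous at $h$ iff
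$T_{\mu,h+}=T_{\mu,h}$.
\item[$(ii)$] For $0<\epp<h$ and $x\in T$, we have
$q_{\mu,h-\epp}(x)-q_{\mu,h+\epp}(x)\le\omega_\mu(h,\epp)$.
\item[$(iii)$] If $\supp\mu=T$, then $T_{\mu,h+}=T_{\mu,h}$.
\end{compactenum}
\end{lemma}
\noi\textbf{Proof.} We first prove $(i)$. Since $|x\wedge y|$ is $1$-Lipschitz in $x$, so is
$q_{\mu,h}$, and $T_{\mu,h}=\{x:q_{\mu,h}(x)=|x|\}$ is closed. Choose a compact set $K\ni\rho$
with $\mu(T\backslash K)<h$. Every point of $T_{\mu,h}$ has a descendant in $K$, so $T_{\mu,h}$
lies in the compact set $\{x(t|x|):x\in K,\,t\in[0,1]\}$. The sets $T_{\mu,u}$ decrease with $u$
and $\bigcap_{u<h}T_{\mu,u}=T_{\mu,h}$. Within a compact set, decreasing compact sets converge to
their intersection and increasing ones to the closure of their union. This gives $(i)$.

For $(ii)$, let $a=f_{\mu,h-\epp}(x)$ and choose $b\in T_{\mu,h+\epp}$ with
$d(a,b)\le\omega_\mu(h,\epp)$. Then $a\wedge b$ is an ancestor of $x$ in $T_{\mu,h+\epp}$, so
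$q_{\mu,h+\epp}(x)\ge|a\wedge b|\ge|a|-d(a,b)$.

For $(iii)$, let $\sigma\in T_{\mu,h}\backslash\{\rho\}$ and let $a\ne\sigma$ be an ancestor of
$\sigma$. The open ball of radius $d(a,\sigma)/2$ around the midpoint of $\lgeo a,\sigma\rgeo$ has
positive mass and lies in $\theta_aT\backslash\theta_\sigma T$. Hence $\mu(\theta_aT)>h$ and
$a\in T_{\mu,h+}$. Now let $a$ tend to $\sigma$. \cqfd

\subsection{The mixture formula}\label{secmix}

Both parts of Theorem \ref{mixture} come from one computation. We add mass to the tree
gradually, and project each new amount onto the erased tree of the mass already present.

\medskip
\noi\textbf{Proof of Theorem \ref{mixture}.} Let $\nu,\kappa\in\cM_f(T)$ and
$J=\{t\in[0,1]:\mass{\nu+t\kappa}\ge h\}$. Define $F(x,t)=f_{\nu+t\kappa,h}(x)$ on $T\times J$.
Fix $\sigma\in T$ and set $a=\nu(\theta_\sigma T)$ and $b=\kappa(\theta_\sigma T)$. For $t\in J$,
we have $\sigma\in T_{\nu+t\kappa,h}$ iff $a+tb\ge h$, even when $\sigma=\rho$. So, by
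\eqref{proj},
\[
F^{-1}(\theta_\sigma T)=\theta_\sigma T\times\{t\in[0,1]:a+tb\ge h\}.
\]
Thus $F$ is measurable, and the image $\gamma$ of $\kappa(dx)\,dt$ under $F$ is a finite positive
measure with
\begin{equation}\label{fill}
\gamma(\theta_\sigma T)=\int_0^1 b\,\un_{\{a+tb\ge h\}}\,dt=(a+b-h)_+-(a-h)_+ .
\end{equation}
First take $\nu=0$ and $\kappa=\mu$. Then $\gamma$ satisfies \eqref{defE}, so $\cE_h\mu$ exists
and equals $\gamma$. Since $f_{t\mu,h}=f_{\mu,h/t}$, the change of variable $u=h/t$ gives $(i)$.
Next take $\nu\le\mu$ and $\kappa=\mu-\nu$. Then $\cE_h\nu+\gamma$ satisfies \eqref{defE}, so
$\cE_h\mu=\cE_h\nu+\gamma\ge\cE_h\nu$. \cqfd

\begin{corollary}\label{inh}\leavevmode
\begin{compactenum}
\item[$(i)$] For $h>0$, $\cE_h\mu$ is carried by $T_{\mu,h+}$, and $\cE_h\fmu$ is compact and
minimal.
\item[$(ii)$] The map $h\in\bbR_+\mapsto\cE_h\mu$ is weakly continuous.
\end{compactenum}
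\end{corollary}
\noi\textbf{Proof.} By Theorem \ref{mixture} $(i)$, $\cE_h\mu$ is carried by $T_{\mu,h+}$, which is
a closed subtree of the compact tree $T_{\mu,h}$. If $u>h$ and
$\sigma\in T_{\mu,u}\backslash\{\rho\}$, then $\cE_h\mu(\theta_\sigma T)>0$, so $\sigma$ has a
descendant in $\supp\cE_h\mu$. This proves $(i)$.

For $(ii)$, we may assume $\mu\ne0$. Let $\varphi$ be bounded and continuous on $T$. For $h>0$,
\[
\int\varphi\,d\cE_h\mu=h\int_h^\infty g(u)\,\frac{du}{u^2}=\int_0^1g(h/t)\,dt,
\qquad\text{where}\quad g(u)=\un_{\{u\le\mass{\mu}\}}\int\varphi\circ f_{\mu,u}\,d\mu .
\]
Since $g$ is bounded, the middle expression is continuous in $h>0$. If $x\in\supp\mu$ and
$r<|x|$, then $\theta_{x(r)}T$ contains a ball around $x$ and so has positive mass. Hence
$f_{\mu,u}(x)\to x$ and $g(u)\to\int\varphi\,d\mu$ as $u\to0$. Dominated convergence in the last
expression gives continuity at $h=0$. \cqfd

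\section{Gromov convergence of $\bbR$-trees and mass erasure}\label{secgrom}

\subsection{Correspondences and couplings}

We use the standard description of Gromov distances by couplings; see Miermont
\cite[Prop.~6]{Mier}, Khezeli \cite[Thm.~3.6]{Khe} or \cite[Lem.~4.6]{DW}. We include a proof of
the version that we need. Let $(X,d,\rho,\mu)$ and $(X',d',\rho',\mu')$ be pointed and finitely
measured Polish spaces. The \emph{distortion} $\dis(R)$ of $R\subseteq X\times X'$ is the supremum
of $|d(x,y)-d'(x',y')|$ over $(x,x'),(y,y')\in R$.

\begin{definition}\label{defmatch}
Let $\epp>0$. An \emph{$\epp$-matching} of the two spaces is a pair $(R,\pi)$ as follows.
\begin{compactenum}
\item[$(a)$] $R\subseteq X\times X'$ is closed, $(\rho,\rho')\in R$ and $\dis(R)\le2\epp$.
\item[$(b)$] $\pi$ is a finite measure carried by $R$, with marginals $\nu\le\mu$ and
$\nu'\le\mu'$.
\item[$(c)$] The \emph{defect} $\max(\mass{\mu},\mass{\mu'})-\mass{\pi}$ is at most $\epp$. \cq
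\end{compactenum}
\end{definition}

\begin{lemma}\label{match}\leavevmode
\begin{compactenum}
\item[$(i)$] If the two spaces are at $\dGP$-distance less than $\epp$, they admit an
$\epp$-matching.
\item[$(ii)$] If they admit an $\epp$-matching $(R,\pi)$, their $\dGP$-distance is at most
$\epp$. So is their $\dGHP$-distance if they are compact and $R$ projects onto both $X$ and $X'$.
\end{compactenum}
\end{lemma}
\noi\textbf{Proof.} For $(i)$ we use Strassen's theorem \cite[Thm.~11.6.2]{Dud}: \emph{if two
probability measures on a Polish space $(E,\delta)$ satisfy $P(F)\le Q(F^{(\alpha)})+\beta$ for
all closed $F$, then some coupling of $P$ and $Q$ gives mass at most $\beta$ to
$\{\delta>\alpha\}$.} Embed $X$ and $X'$ in $(E,\delta)$ so that $\delta(\rho,\rho')<\epp$ and
$\dPro(\mu,\mu')<\epp$. Then $R=\{(x,x')\in X\times X':\delta(x,x')\le\epp\}$ satisfies $(a)$.
Assume, by symmetry, that $m:=\mass{\mu}\ge\mass{\mu'}$. If $m=0$, take $\pi=0$. Otherwise, adjoin
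to $E$ a point at distance $2\epp+\delta(\rho,z)$ from each $z\in E$, and add to $\mu'$ an atom of
mass $m-\mass{\mu'}$ at this point. Apply Strassen's theorem to the two measures divided by $m$,
with $\alpha=\epp$ and $\beta=\epp/m$. Multiplying the coupling by $m$ and restricting it to $R$
gives $\pi$.

For $(ii)$, extend $d$ and $d'$ to $X\sqcup X'$ by setting
$\delta(x,x')=\epp+\inf_{(y,y')\in R}\big(d(x,y)+d'(x',y')\big)$. Since $\dis(R)\le2\epp$, this is
a Polish metric, and $\delta=\epp$ on $R$. For closed $F$, we have
$\mu(F)\le\nu(F)+\epp\le\nu'(F^{(\epp)})+\epp\le\mu'(F^{(\epp)})+\epp$, and likewise with the two
spaces exchanged. If $R$ projects onto both spaces, their Hausdorff distance is at most $\epp$.
\cqfd

\begin{remark}\label{restrict}
A matching can be restricted to any closed subspaces that contain the roots and carry the
measures. Passing to such subspaces therefore does not change $\dGP$. \cq
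\end{remark}

\subsection{Lipschitz estimates for mass erasure}\label{seclip}

Let $\fmu=(T,d,\rho,\mu)$ and $\fmu'=(T',d',\rho',\mu')$ be measured trees. Heights and ancestors
are denoted in the same way in both.

\begin{lemma}\label{key}
Let $(R,\pi)$ be an $\epp$-matching of $\fmu$ and $\fmu'$ with defect $\beta$. For $s\ge3\epp$,
let $R_s$ be the closure of
\[
\big\{(a,a')\in T\times T':\ \big||a|-|a'|\big|\le s,\text{ and }a\preceq x,\ a'\preceq x'
\text{ for some }(x,x')\in R\big\}.
\]
\begin{compactenum}
\item[$(i)$] $(\rho,\rho')\in R_s$ and $\dis(R_s)\le4s$.
\item[$(ii)$] For all $(x,x')\in R$ and $u>0$, we have
$q_{\mu,u+\beta}(x)\le q_{\mu',u}(x')+3\epp$ and $q_{\mu',u+\beta}(x')\le q_{\mu,u}(x)+3\epp$.
\end{compactenum}
\end{lemma}
\noi\textbf{Proof.} Since $2|x\wedge y|=d(\rho,x)+d(\rho,y)-d(x,y)$ and $(\rho,\rho')\in R$,
\begin{equation}\label{mrca}
\big||x\wedge y|-|x'\wedge y'|\big|\le3\epp\qquad\text{for all }(x,x'),(y,y')\in R.
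\end{equation}
Let $(a,a')$ and $(b,b')$ belong to the set whose closure is $R_s$. By \eqref{mrca} and the second
identity in \eqref{tree}, $|a\wedge b|$ and $|a'\wedge b'|$ differ by at most $s$. The first
identity then gives $|d(a,b)-d'(a',b')|\le4s$. Taking the closure does not change the distortion,
so $(i)$ holds.

For $(ii)$, let $r=q_{\mu,u+\beta}(x)$; we may assume $r>3\epp$. By \eqref{mrca},
\[
\mu'\big(\{y':|x'\wedge y'|\ge r-3\epp\}\big)\ \ge\ \pi\big(\{(y,y'):|x\wedge y|\ge r\}\big)
\ \ge\ \mu\big(\{y:|x\wedge y|\ge r\}\big)-\beta\ \ge\ u .
\]
Hence $q_{\mu',u}(x')\ge r-3\epp$. The other inequality follows by symmetry. \cqfd

\noi\textbf{Proof of Theorem \ref{lipschitz}.} We may assume $h>0$. Let $\epp>\dGP(\fmu,\fmu')$ and
let $(R,\pi)$ be an $\epp$-matching. The marginals $\nu\le\mu$ and $\nu'\le\mu'$ of $\pi$ have the
same total mass $m$. Define $\pi_h$ as the image of $\pi\otimes w_{h,m}$ under
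\[
(x,x',u)\longmapsto\big(f_{\nu,u}(x),f_{\nu',u}(x')\big).
\]
By Theorem \ref{mixture}, the marginals of $\pi_h$ are $\cE_h\nu\le\cE_h\mu$ and
$\cE_h\nu'\le\cE_h\mu'$. Its total mass is $(m-h)_+$, so its defect with respect to $\cE_h\mu$ and
$\cE_h\mu'$ is at most $\epp$.

Now $(R,\pi)$ is also an $\epp$-matching of $(T,d,\rho,\nu)$ and $(T',d',\rho',\nu')$, with defect
$0$. So Lemma \ref{key} $(ii)$ gives $|q_{\nu,u}(x)-q_{\nu',u}(x')|\le3\epp$ for all $(x,x')\in R$
and $u>0$. This shows that $\pi_h$ is carried by $R_{3\epp}$. By Lemma \ref{key} $(i)$,
$(R_{3\epp},\pi_h)$ is a $6\epp$-matching of $(T,d,\rho,\cE_h\mu)$ and $(T',d',\rho',\cE_h\mu')$.
Lemma \ref{match} $(ii)$ and Remark \ref{restrict} now yield $(i)$.

\smallskip
Let us prove $(ii)$, where $\epp<h$. For $(x,x')\in R$, Lemma \ref{key} $(ii)$ applied to $\fmu$
and $\fmu'$ gives
\[
q_{\mu,h+\epp}(x)-3\epp\ \le\ q_{\mu',h}(x')\ \le\ q_{\mu,h-\epp}(x)+3\epp .
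\]
Since $q_{\mu,h+\epp}\le q_{\mu,h}\le q_{\mu,h-\epp}$, Lemma \ref{subtrees} $(ii)$ implies
\begin{equation}\label{qclose}
\big|q_{\mu,h}(x)-q_{\mu',h}(x')\big|\le s:=3\epp+\omega_\mu(h,\epp),\qquad(x,x')\in R.
\end{equation}
Set $S=R_s\cap(T_{\mu,h}\times T'_{\mu',h})$. We check that $S$ projects onto both factors. It
contains $(\rho,\rho')$. If $a\in T_{\mu,h}\backslash\{\rho\}$, then
$\nu(\theta_aT)\ge h-\epp>0$, so $a\preceq x$ for some $(x,x')\in R$. Let $a'$ be the ancestor of
$x'$ at height $\min(|a|,q_{\mu',h}(x'))$. Then $a'\in T'_{\mu',h}$. As $|a|\le q_{\mu,h}(x)$,
\eqref{qclose} shows that $(a,a')\in S$. The same argument applies to the second factor.

The measure $\pi_h$ is carried by $R_{3\epp}\subseteq R_s$, and its marginals are carried by
$T_{\mu,h}$ and $T'_{\mu',h}$. So $(S,\pi_h)$ is a $2s$-matching of $\bA_h\fmu$ and $\bA_h\fmu'$.
Next, the image of $\pi$ under $(x,x')\mapsto(f_{\mu,h}(x),f_{\mu',h}(x'))$ is carried by $S$, by
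\eqref{qclose}. Together with $S$, it forms a $2s$-matching of $\bB_h\fmu$ and $\bB_h\fmu'$.
Lemma \ref{match} $(ii)$ completes the proof. \cqfd

\subsection{Continuity of mass erasure}\label{seccont}

\noi\textbf{Proof of Theorem \ref{detailed}.} Part $(i)$ is immediate from Theorem
\ref{lipschitz} $(i)$. For the other parts, fix $\epp_n>\dGP(\fmu_n,\fmu)$ with $\epp_n\to0$, and
take $n$ large.

We prove $(ii)$. Set $\eta_n=\omega_\mu(h,\epp_n+|h_n-h|)$, which tends to $0$. Since the
$T_{\mu,u}$ are nested, $\omega_\mu(h_n,\epp_n)\le\eta_n$. By Theorem \ref{lipschitz} $(ii)$, it
suffices to show that $\bA_{h_n}\fmu\to\bA_h\fmu$ and $\bB_{h_n}\fmu\to\bB_h\fmu$. These trees all
lie in $T$. There, $T_{\mu,h_n}\to T_{\mu,h}$ by assumption, $\cE_{h_n}\mu\to\cE_h\mu$ weakly by
Corollary \ref{inh} $(ii)$, and $d(f_{\mu,h_n}(x),f_{\mu,h}(x))\le\eta_n$ for all $x$ by Lemma
\ref{subtrees} $(ii)$. This gives $(ii)$.

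In $(iii)$, the map $u\mapsto T_{\mu,u}$ is continuous on $(0,\infty)$ by Lemma \ref{subtrees},
and it is constant for $u>\mass{\mu}$. It is thus uniformly continuous on $[h/2,\infty)$. So
$\sup_{u\ge h}\omega_\mu(u,\epp_n)\to0$, and Theorem \ref{lipschitz} $(ii)$ applies.

For $(iv)$ and $(v)$, take an $\epp_n$-matching $(R^n,\pi_n)$ of $\fmu$ and $\fmu_n$. Let $\Phi$
and $\Phi_n$ be the maps that define $\Lambda_{\mathbf h,\fmu}$ and $\Lambda_{\mathbf h,\fmu_n}$.
For $(x,x')\in R^n$, the first coordinates of $\Phi(x)$ and $\Phi_n(x')$ differ by at most
$2\epp_n$. By \eqref{qclose}, their coordinates of index $p$ differ by at most
$3\epp_n+\omega_\mu(h_p^*,\epp_n)$ once $\epp_n<h_p^*$, and this tends to $0$ for each $p$. Metrize
the product topology by
$D(z,z')=\sum_k2^{-k}\min(1,|z_k-z_k'|)$, where $k$ enumerates the coordinates. Then
$\zeta_n:=\sup_{(x,x')\in R^n}D(\Phi(x),\Phi_n(x'))\to0$. If $\varphi$ is bounded and
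$1$-Lipschitz, integration against $\pi_n$ gives
\[
\Big|\int\varphi\,d\Lambda_{\mathbf h,\fmu_n}-\int\varphi\,d\Lambda_{\mathbf h,\fmu}\Big|
\le\zeta_n\mass{\mu}+2\epp_n\|\varphi\|_\infty\longrightarrow0,
\]
which proves $(iv)$. The same argument with only the first coordinate needs no continuity
assumption and proves $(v)$. \cqfd

\noi\textbf{Proof of Theorem \ref{main}.} By Corollary \ref{inh} $(i)$, the two maps take their
values in the stated spaces. If $(h_n,\fmu_n)\to(h,\fmu)$ in $\bbR_+\times\bbT$, then Theorem
\ref{lipschitz} $(i)$ and Corollary \ref{inh} $(ii)$ give
\[
\dGP(\cE_{h_n}\fmu_n,\cE_h\fmu)\le6\,\dGP(\fmu_n,\fmu)+\dPro(\cE_{h_n}\mu,\cE_h\mu)
\longrightarrow0 .
\]
This is $(i)$. Now let $(h_n,\fmu_n)\to(h,\fmu)$ in $\bbR_+\times\bbT^1_c$, where $h>0$ and
$T_{\mu,h+}=T_{\mu,h}$. We may assume $h_n>0$. For fixed $n$, Lemma \ref{subtrees} $(i)$ and
Corollary \ref{inh} $(ii)$ show that $\bA_u\fmu_n\to\cE_{h_n}\fmu_n$ for $\dGHP$ as
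$u\downarrow h_n$. Choose $u_n\in(h_n,h_n+2^{-n})$ such that
$\dGHP(\bA_{u_n}\fmu_n,\cE_{h_n}\fmu_n)\le2^{-n}$. By Lemma \ref{subtrees} $(i)$,
$u\mapsto T_{\mu,u}$ is continuous at $h$. So Theorem \ref{detailed} $(ii)$ gives
$\bA_{u_n}\fmu_n\to\bA_h\fmu=\cE_h\fmu$ for $\dGHP$, which proves $(ii)$. \cqfd

\end{document}
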